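\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}
\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Stationarity and ergodicity of observation-driven models in random environments under an optimal continuity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary solutions of observation-driven time series models with strictly exogenous covariates. For semi-contractive models, Doukhan, Neumann and Truquet obtained a unique ergodic solution under a geometric drift condition and a Lipschitz type bound, in total variation, on the observation kernel. We show that uniqueness and ergodicity require no drift condition. Moreover, the Lipschitz bound can be replaced by a modulus of continuity $c/\log(1/r)$ for the Chernoff distance, for any $c$ smaller than the contraction rate of the recursion. This constant is optimal, and the logarithmic order remains optimal for binary models whose probabilities stay close to $1/2$. A solution exists exactly when the latent process does not escape to infinity. For $g$-measures, we get uniqueness when $\limsup\sqrt n\var_n\log g<2\sqrt2$, and a positive $g$-function with $\var_n\log g=O(n^{-1/2})$ which has several $g$-measures. This establishes the phase transition conjectured by Berger, Conache, Johansson and \"Oberg and shows that it does not occur at their constant $2$. We give applications to categorical, count and GARCH type processes.
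\end{abstract}

\section{Introduction}

Many non-linear time series models used in econometrics and statistics are observation-driven: the law of the observation $Y_t$ is indexed by a latent parameter $\lambda_t$, which is updated from the past by a deterministic recursion. GARCH processes, count autoregressions and dynamic logit or probit models are of this type. Their asymptotic theory starts from a stationary and ergodic solution. For discrete observations the latent chain is usually not irreducible, and such a solution has to be obtained by specific arguments; see \citep{DDM} or \citep{DN}.

When exogenous covariates enter the recursion, the latent process is a Markov chain in random environments. \citet{DNT} proved existence, uniqueness and ergodicity of a stationary solution under three assumptions. The recursion is a contraction in the latent variable only, the chain satisfies a geometric drift condition, and the observation kernel is Lipschitz in total variation, with a quantitative overlap at large distances. Later results on chains in random environments, such as \citep{Tr} and \citep{LT}, rely on small sets, which the latent chain of a model with discrete observations need not have.

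How much regularity is really needed is a classical question when there are no covariates and the observations take finitely many values. The stationary solutions are then $g$-measures (or Doeblin measures), and regularity is measured by the variations $\var_n\log g$. Uniqueness holds under Berbee's condition \citep{Ber}, for square summable variations \citep{JO}, and when $\var_n\log g=o(n^{-1/2})$ \citep{JOP}. \citet{BCJO} recently reached the condition $\limsup\sqrt n\var_n\log g<2$. In the other direction, \citet{BK} showed that continuity is not sufficient, and \citet{BHS} obtained non-uniqueness with variations in $\ell^{2+\epsilon}$. It is conjectured in \citep{BCJO} that a phase transition occurs at the order $n^{-1/2}$. Finding an example of non-uniqueness at this order is stated there as an open problem, along with the question whether $2$ is the critical constant. For place-dependent iterated function systems on general spaces, the recent work \citep{OS} allows contraction on average but requires Dini continuity.

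Our aim is to find the exact regularity under which the theorem of \citep{DNT} holds. We prove that there is at most one stationary solution, without any drift condition, if the modulus of continuity of the observation kernel is below $\chi/\log(1/r)$ by a constant factor, where $\chi$ is the contraction rate. The solution is ergodic, and it is mixing if the covariates are. We then show by two counterexamples that this condition cannot be improved. The results are also new without covariates, where they answer the two questions of \citep{BCJO} just mentioned.

The results are stated in Section \ref{S1}. Section \ref{S2} contains the proof of the main theorem and begins with an outline of the argument. The counterexamples and the consequence for $g$-measures are treated in Section \ref{S3}. Section \ref{S4} is devoted to time series examples.

\section{General result}\label{S1}

Let $E$ and $L$ be Borel subsets of Polish spaces and let $F$ be a Borel subset of $\R^k$, with a norm $|\cdot|$. We are given a probability kernel $p$ from $F$ to $E$, a measurable mapping $f\colon F\times E\times L\to F$ and the law $\P_X$ of a stationary and ergodic $L$-valued process $X=(X_t)_{t\in\Z}$. The model is
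\begin{equation}\label{dyn}
\P\left(Y_t\in A\mid\mathcal F_t\right)=p(A\vert\lambda_t),\qquad \lambda_{t+1}=f(\lambda_t,Y_t,X_t),
\end{equation}
where $\mathcal F_t=\sigma\left(X,\lambda_u,Y_{u-1}\colon u\le t\right)$. A \emph{stationary solution} is a stationary process $((Y_t,\lambda_t,X_t))_{t\in\Z}$ which satisfies (\ref{dyn}) and in which $X$ has law $\P_X$. Two solutions with the same law are identified. For $y\in E^n$ and $x\in L^n$, we write $f_n(s;y,x)$ for the point obtained from $s$ by applying successively $f(\cdot,y_0,x_0),\ldots,f(\cdot,y_{n-1},x_{n-1})$.

For two probability measures with densities $q$ and $q'$ with respect to a measure $\varrho$, we set
$$d_{TV}=1-\int q\wedge q'\,d\varrho,\qquad H^2=\int\big(\sqrt q-\sqrt{q'}\big)^2d\varrho,\qquad d_C=1-\inf_{0<\vartheta<1}\int q^{1-\vartheta}q'^{\,\vartheta}d\varrho.$$
The last quantity goes back to \citet{Ch}, and we call it the Chernoff distance. We have
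\begin{equation}\label{comp}
H^2/2\le d_C\le \min\left(d_{TV},H^2\right),\qquad d_{TV}\le H.
\end{equation}
Indeed, the first inequality is the choice $\vartheta=1/2$, the bound $d_C\le d_{TV}$ comes from $q\wedge q'\le q^{1-\vartheta}q'^{\,\vartheta}$, and the Cauchy--Schwarz inequality gives both $(1-H^2/2)^2\le\int q^{1-\vartheta}q'^{\,\vartheta}d\varrho$ and $d_{TV}\le H$. The moduli of continuity of $p$ are
$$\phi_C(r)=\sup_{|s-s'|\le r}d_C\left(p(\cdot\vert s),p(\cdot\vert s')\right),\qquad \phi_{TV}(r)=\sup_{|s-s'|\le r}d_{TV}\left(p(\cdot\vert s),p(\cdot\vert s')\right).$$
Our assumptions are the following.

\begin{description}
\item[B1] There are measurable functions $\ell_n\colon L^n\to\R_+$ and a constant $\chi\in(0,\infty]$ such that
$$|f_n(s;y,x)-f_n(s';y,x)|\le\ell_n(x)|s-s'|$$
for all $n\ge1$ and all $s,s',y,x$, and $\limsup_n n^{-1}\log\ell_n(X_0,\ldots,X_{n-1})\le-\chi$ a.s.
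\item[B2] For all $s,s'\in F$, the measures $p(\cdot\vert s)$ and $p(\cdot\vert s')$ are not mutually singular.
\item[B3] $\limsup_{r\to0}\phi_C(r)\log(1/r)<\chi$.
\item[B3'] $\lim_{r\to0}\phi_{TV}(r)=0$ and, almost surely, for every $D>0$ there is an integer $m$ such that
$$\sum_{n\ge m}\prod_{j=m}^n\Big(1-\phi_{TV}\big(D\ell_j(X_0,\ldots,X_{j-1})\big)\Big)=\infty.$$
\end{description}

The drift condition of \citep{DNT} will only appear as one way of checking existence.

\begin{description}
\item[D] There are $\alpha>0$ and measurable functions $V\colon F\to\R_+$ and $\gamma,\delta\colon L\to\R_+$ such that $V(s)\ge|s|^\alpha$, $\E\log^+\gamma(X_0)<\infty$, $\E\log^+\delta(X_0)<\infty$, $\E\log\gamma(X_0)<0$ and
$$\int V\left(f(s,y,x)\right)p(dy\vert s)\le\gamma(x)V(s)+\delta(x),\qquad (s,x)\in F\times L.$$
\end{description}

\begin{theo}\label{main}
Assume {\bf B1}, {\bf B2}, and either {\bf B3} or {\bf B3'}.
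\begin{enumerate}
\item There is at most one stationary solution. When it exists, it is ergodic and $\bigcap_t\mathcal F_t=\sigma(X)$ up to null sets. It is mixing if $X$ is mixing.
\item Suppose that $F$ is closed. A stationary solution exists if and only if the recursion (\ref{dyn}), started at time $0$ from some random variable $\lambda_0$ which may depend on $X$, satisfies
\begin{equation}\label{noescape}
\limsup_{N\to\infty}\frac1N\sum_{n<N}\P\left(|\lambda_n|\le R\right)>0\quad\mbox{for some }R>0.
\end{equation}
In particular, it exists under {\bf D}.
\end{enumerate}
\end{theo}

The next result shows that the continuity conditions are optimal, even without covariates.

\begin{theo}\label{opt}
\begin{enumerate}
\item Let $\kappa\in(0,1)$ and let $\phi\colon(0,\infty)\to[0,1)$ be non-decreasing, with
\begin{equation}\label{series}
\sum_{n\ge1}\prod_{j=1}^n\left(1-\phi(\kappa^j)\right)<\infty.
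\end{equation}
There is a model with $E=\{0,1\}$ and $F\subset\R$ compact which satisfies {\bf B1} with $\ell_n=\kappa^n$, {\bf B2} and $\phi_C\le\phi_{TV}\le\phi$, and which has at least two stationary solutions.
\item There are a compact set $F\subset[-1,1]$, a constant $K$ and a function $G\colon F\to[0.49,0.51]$ with
$$|G(s)-G(s')|\le K\left(\log(3/|s-s'|)\right)^{-1/2},\qquad s\ne s',$$
such that the model with $E=\{-1,1\}$, $p(1\vert s)=G(s)$ and $\lambda_{t+1}=(\lambda_t+2Y_t)/3$ has at least two stationary solutions. This model satisfies {\bf B1}, {\bf B2} and $\phi_C(r)=O\left(1/\log(1/r)\right)$.
\end{enumerate}
\end{theo}

Now let $E$ be finite. A positive $g$-function is a continuous positive function $g(a\vert y)$ of a symbol $a\in E$ and a past $y=(y_{-1},y_{-2},\ldots)$ such that $\sum_ag(a\vert y)=1$. A $g$-measure is the law of a stationary process which admits $g$ as its conditional law given the past. We denote by $\var_n\log g$ the supremum of $|\log g(a\vert y)-\log g(a\vert y')|$ over all symbols $a$ and all pasts $y,y'$ sharing their $n$ most recent symbols.

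\begin{cor}\label{gm}
If $\limsup_n\sqrt n\var_n\log g<2\sqrt2$, a positive $g$-function has a unique $g$-measure, and this measure is mixing. There is a positive $g$-function on two symbols, with $\var_n\log g\le175/\sqrt n$ for all $n\geq1$, which has at least two $g$-measures.
\end{cor}

\paragraph{Discussion of the assumptions}
\begin{enumerate}
\item Theorem 1 of \citep{DNT} uses {\bf D} and two further assumptions. The first is that $f(\cdot,y,x)$ is $\kappa(x)$-Lipschitz, with $\E\log^+\kappa(X_0)<\infty$ and $\E\log\kappa(X_0)<0$. This gives {\bf B1} with $\chi=-\E\log\kappa(X_0)$. The second is the bound $d_{TV}(p(\cdot\vert s),p(\cdot\vert s'))\le1-\exp(-\phi(|s-s'|))$ for a polynomial $\phi$ vanishing at $0$. This gives {\bf B2} and $\phi_C(r)=O(r)$. That theorem is therefore contained in Theorem \ref{main}. Closedness of $F$ is implicit in \citep{DNT}, and it is needed for existence, as $F=(0,1]$ and $f(s,y,x)=s/2$ show.

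\item Assumption {\bf B1} also covers $f(s,y,x)=A(x)s+g(y,x)$ when $\E\log^+\|A(X_0)\|<\infty$ and the matrices $A(X_t)$ have a negative top Lyapunov exponent $-\chi$. Higher-order models of this form are thus included. Assumption {\bf B2} is purely qualitative. It cannot be dropped: take $E=F=\{0,1\}$, $f(s,y,x)=y$ and $p(\cdot\vert s)=\delta_s$.

\item By (\ref{comp}), {\bf B3} holds as soon as $d_{TV}$ or $H^2$ has a modulus which is $o(1/\log(1/r))$. This includes Dini's condition for either of them. The strict inequality in {\bf B3} cannot be relaxed. Indeed, with $u=\log r/\log\kappa$, the function equal to $1/u+2/(u\log u)$ for small $r$ satisfies (\ref{series}) and $\phi(r)\log(1/r)\to\log(1/\kappa)=\chi$.

Assumption {\bf B3'} is a version of Berbee's condition in random environments. For $\ell_n=\kappa^n$ and a modulus $\phi<1$ with $\phi(0+)=0$, Theorems \ref{main} and \ref{opt} give an exact criterion: uniqueness holds for all the models satisfying {\bf B1}, {\bf B2} and $\phi_{TV}\le\phi$ if and only if the series in (\ref{series}) diverges.

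\item Some questions are not settled here. Corollary \ref{gm} shows that the infimum $c^*$ of $\limsup\sqrt n\var_n\log g$ over the positive $g$-functions with several $g$-measures satisfies $2\sqrt2\le c^*\le175$. We do not know its value, and we made no attempt to optimize the upper bound. We do not obtain the convergence of the backward iterations from an arbitrary point, which \citep{DNT} prove under their stronger assumptions. Finally, as in \citep{DNT}, the contraction is uniform in $y$ and the modulus is uniform in $s$, so the setting of \citep{OS} is not contained in ours.
\end{enumerate}

\section{Proof of the main result}\label{S2}

\subsection{Skew product and proof strategy}

Let $\Omega=L^{\Z}$, with the shift $\theta$, and let $Q$ be the Markov kernel on $\Omega\times F$ given by
$$Q\varphi(\omega,s)=\int\varphi\left(\theta\omega,f(s,y,\omega_0)\right)p(dy\vert s).$$
Under (\ref{dyn}), $(\theta^tX,\lambda_t)$ is a Markov chain with kernel $Q$. Let $\mathcal I$ be the set of $Q$-invariant probability measures with first marginal $\P_X$. The law of $(X,\lambda_0)$ determines a stationary solution and belongs to $\mathcal I$. Conversely, each element of $\mathcal I$ yields a stationary solution by Kolmogorov's extension theorem. Since $\P_X$ is ergodic,
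\begin{equation}\label{fact}
\mbox{every $\theta$-invariant finite measure }\nu\ll\P_X\mbox{ is a multiple of }\P_X.
\end{equation}

For $z=(\omega,s)$, we denote by $\P_z$ the law on $E^{\N}$ of $(Y_n)_{n\ge0}$ when the environment is $\omega$ and $\lambda_0=s$. We set $\mathcal G_n=\sigma(Y_0,\ldots,Y_{n-1})$. Then $\lambda_n$ and $Z_n=(\theta^n\omega,\lambda_n)$ are $\mathcal G_n$-measurable functions on $E^{\N}$. A \emph{weight} is a sequence $(A_n)_{n\ge0}$ such that $A_n$ is $\mathcal G_n$-measurable and $1\ge A_0\ge A_1\ge\cdots\ge0$. One can think of $A_n$ as the conditional probability that a randomized stopping time exceeds $n$.

Under {\bf B3}, two trajectories cannot in general be coupled for ever, which is what the proof in \citep{DNT} requires. It is enough that they agree during a time with infinite mean. This idea underlies \citep{Ber} and \citep{BCJO}, and the use of Hellinger integrals to estimate the overlap is taken from \citep{JOP}. We implement it without a coupling, in three steps.
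\begin{enumerate}
\item In Section \ref{s:max}, we show that from most starting points, no weight can make the chain spend a large part of its time in a set of small invariant measure.
\item In Section \ref{s:over}, for two starting points in the same environment, we construct two weights with infinite total mass under which the laws of the observations are comparable. They are obtained by keeping the likelihood ratio in a fixed interval.
\item In Section \ref{s:end}, we deduce that two elements of $\mathcal I$ cannot be mutually singular, and we complete the proof.
\end{enumerate}

\subsection{A maximal inequality}\label{s:max}

The following lemma is a form of Hopf's maximal ergodic lemma, related to the filling scheme of Chacon and Ornstein; see \citep{Kr}.

\begin{lem}\label{hopf}
Let $\mu\in\mathcal I$, let $\varphi\colon\Omega\times F\to[0,1]$ be measurable and let $\rho>0$. There is a measurable set $W$ with $\mu(W)\ge1-\mu(\varphi)/\rho$ such that, for every $z\in W$, every weight $(A_n)$ and every $N$,
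$$\sum_{n<N}\E_z\left[A_n\varphi(Z_n)\right]\le\rho\sum_{n<N}\E_z[A_n].$$
\end{lem}

\paragraph{Proof of Lemma \ref{hopf}}
Set $h=\varphi-\rho$, $u_0=0$ and $u_{N+1}=(h+Qu_N)^+$. These functions are bounded and increase with $N$. With $B_N=\{u_N>0\}$, we have $u_N\le h\1_{B_N}+Qu_N$. Integrating against $\mu$ gives $\mu(h\1_{B_N})\ge0$, so $\rho\,\mu(B_N)\le\mu(\varphi)$. The sets $B_N$ increase, hence the complement $W$ of their union has the required measure.

For $n<N$, we have $h\le u_{N-n}-Qu_{N-n-1}$. The Markov property and $A_{n+1}\le A_n$ then give
$$\E_z[A_nh(Z_n)]\le\E_z[A_nu_{N-n}(Z_n)]-\E_z[A_{n+1}u_{N-n-1}(Z_{n+1})].$$
The sum over $n<N$ is at most $u_N(z)$, which vanishes on $W$. $\square$

\subsection{Lower bound for the overlap of two trajectories}\label{s:over}

We need a substitute for $a\wedge b$ whose loss in one step is controlled by $d_C$ instead of $d_{TV}$.

\begin{lem}\label{psi}
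For every $\epsilon>0$, there are $C\ge1$ and a measurable function $\Psi\colon\R_+^2\to\R_+$ with the following properties.
\begin{enumerate}
\item $\Psi(a,b)\le a\wedge b$, and $\Psi(a,b)>0$ when $ab>0$.
\item $\Psi(a\wedge Cb,\,b\wedge Ca)=\Psi(a,b)$.
\item If $q,q'$ are probability densities with respect to $\varrho$, with Chernoff distance $d_C$, then
$$\int\Psi(aq,bq')\,d\varrho\ge\left(1-(1+\epsilon)d_C\right)\Psi(a,b).$$
\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{psi}}
Set $\eta=\epsilon/(2+2\epsilon)$, $l_0=\eta^{-1}\log(1/\eta)$, $T=2e^{2l_0}/\epsilon$ and $C=e^T$. Let $\psi(t)=-(T-t)^2/(4T)$ for $|t|\le T$ and $\psi(t)=t\wedge0$ otherwise. Then $\psi(t)\le t\wedge0$ everywhere, and $\psi'$ takes values in $[0,1]$ and is $1/(2T)$-Lipschitz. Define
$$\Psi(a,b)=a\exp\psi\left(\log(b/a)\right)\ \mbox{ if }ab>0,\qquad\Psi(a,b)=0\ \mbox{ otherwise.}$$
The first point is clear. The second holds because $\Psi(a,b)=a\wedge b$ when $a\ge Cb$ or $b\ge Ca$.

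For the third point we may assume that $ab>0$. Let $t=\log(b/a)$, $w=\psi'(t)$ and $\vartheta=(1-2\eta)w+\eta\in[\eta,1-\eta]$. We claim that for all $l\in\R$,
\begin{equation}\label{claim}
e^{wl-l^2/(4T)}\ge J(l):=(1+\epsilon)e^{\vartheta l}-\frac\epsilon2\left(1+e^l\right).
\end{equation}
If $l\le-l_0$, then $(1+\epsilon)e^{\vartheta l}\le(1+\epsilon)\eta=\epsilon/2$. If $l\ge l_0$, then $(1+\epsilon)e^{\vartheta l}\le\epsilon e^l/2$. In both cases $J(l)\le0$. Now let $|l|\le l_0$, and let $\xi$ take the values $w,0,1$ with probabilities $1-2\eta,\eta,\eta$. Its mean is $\vartheta$ and its variance is at least $\eta(\vartheta^2+(1-\vartheta)^2)\ge\eta/2$. The second derivative of $x\mapsto e^{xl}$ is at least $l^2e^{-l_0}$ on $[0,1]$. Therefore
$$e^{wl}-J(l)=(1+\epsilon)\left(\E e^{\xi l}-e^{\vartheta l}\right)\ge\frac\epsilon8\,l^2e^{-l_0}=\frac{l^2e^{l_0}}{4T}\ge e^{wl}-e^{wl-l^2/(4T)},$$
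which proves (\ref{claim}).

We have $\psi(t+l)-\psi(t)\ge wl-l^2/(4T)$. Applying (\ref{claim}) with $l=\log(v/u)$, we get for $u,v>0$,
$$\Psi(au,bv)\ge\Psi(a,b)\left[(1+\epsilon)u^{1-\vartheta}v^\vartheta-\frac\epsilon2(u+v)\right].$$
This also holds when $uv=0$, since the bracket is then non-positive. It remains to take $u=q$, $v=q'$ and to integrate. $\square$

\begin{lem}\label{weights}
Under the assumptions of Theorem \ref{main}, there is a constant $C\ge1$ with the following property. For almost every $\omega$ and for all $z=(\omega,s)$ and $z'=(\omega,s')$, there are two weights $(A_n)$ and $(A'_n)$ such that $\sum_n\E_z[A_n]=\infty$ and, for every $n$ and every $\mathcal G_n$-measurable $\xi\ge0$,
\begin{equation}\label{balance}
C^{-1}\E_z[A_n\xi]\le\E_{z'}[A'_n\xi]\le C\,\E_z[A_n\xi].
\end{equation}
\end{lem}

\paragraph{Proof of Lemma \ref{weights}}
Assume first {\bf B3}. Choose $0<c<\chi'<\chi$ such that $\phi_C(r)\le c/\log(1/r)$ for small $r$, and $\epsilon>0$ such that $(1+\epsilon)c\le\chi'$. Let $C$ and $\Psi$ be given by Lemma \ref{psi}. Fix $\omega$ for which the limit in {\bf B1} holds.

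Let $\lambda_n$ and $\lambda'_n$ be the iterates started from $s$ and $s'$ and driven by the \emph{same} sequence $(Y_n)$. For $n$ large enough, $|\lambda_n-\lambda'_n|\le e^{-\chi'n}$ everywhere on $E^{\N}$. Hence there is $n_0\ge2$ such that
\begin{equation}\label{small}
(1+\epsilon)\,d_C\left(p(\cdot\vert\lambda_n),p(\cdot\vert\lambda'_n)\right)\le1/n,\qquad n\ge n_0.
\end{equation}

Let $M$ be the probability measure on $E^{\N}$ under which the law of $Y_n$ given $\mathcal G_n$ is $\varrho_n=\frac12\left(p(\cdot\vert\lambda_n)+p(\cdot\vert\lambda'_n)\right)$. Let $q_n$ and $q'_n$ be the values at $Y_n$ of the densities of $p(\cdot\vert\lambda_n)$ and $p(\cdot\vert\lambda'_n)$ with respect to $\varrho_n$. As $E$ is standard Borel, these densities have jointly measurable versions. On $\mathcal G_n$, the measures $\P_z$ and $\P_{z'}$ have densities $D_n=q_0\cdots q_{n-1}$ and $D'_n=q'_0\cdots q'_{n-1}$ with respect to $M$.

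Set $\alpha_0=\beta_0=1$ and
$$\alpha_{n+1}=(\alpha_nq_n)\wedge(C\beta_nq'_n),\qquad\beta_{n+1}=(\beta_nq'_n)\wedge(C\alpha_nq_n).$$
Since $\alpha_{n+1}\le\alpha_nq_n$ and $\beta_{n+1}\le\beta_nq'_n$, the sequences $A_n=\alpha_n/D_n$ and $A'_n=\beta_n/D'_n$ are weights, with the convention $0/0=0$. We have $\E_z[A_n\xi]=\E_M[\alpha_n\xi]$, $\E_{z'}[A'_n\xi]=\E_M[\beta_n\xi]$ and $C^{-1}\alpha_n\le\beta_n\le C\alpha_n$. This gives (\ref{balance}).

Let $I_n=\E_M\Psi(\alpha_n,\beta_n)$, so that $I_n\le\E_z[A_n]$. By {\bf B2}, $M(q_nq'_n>0\mid\mathcal G_n)>0$. By induction, $M(\alpha_n\beta_n>0)>0$, and so $I_n>0$ for every $n$. The last two points of Lemma \ref{psi} and (\ref{small}) give, for $n\ge n_0$,
$$I_{n+1}=\E_M\Psi(\alpha_nq_n,\beta_nq'_n)\ge(1-1/n)I_n.$$
Thus $(n-1)I_n$ is non-decreasing for $n\ge n_0$, and $\sum_nI_n=\infty$.

Under {\bf B3'}, we use the same construction with $C=1$ and $\Psi(a,b)=a\wedge b$. Then $\alpha_n=\beta_n$ and $I_n>0$. Moreover,
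$$I_{n+1}\ge\Big(1-\phi_{TV}\big(|s-s'|\,\ell_n(\omega_0,\ldots,\omega_{n-1})\big)\Big)I_n,$$
and again $\sum_nI_n=\infty$. $\square$

\subsection{Proof of Theorem \ref{main}}\label{s:end}

\paragraph{Uniqueness.}
Suppose that $\mu_1\ne\mu_2$ belong to $\mathcal I$ and set $\nu=\mu_1-\mu_2$. From $\nu=\nu Q\le\nu^+Q$ we get $\nu^+\le\nu^+Q$, and equality holds because the masses are equal. So $\nu^+$ and $\nu^-$ are non-zero invariant measures. By (\ref{fact}), their normalized versions $\mu$ and $\mu'$ belong to $\mathcal I$. They are mutually singular.

Let $C$ be given by Lemma \ref{weights} and set $\rho=1/(2+2C^2)$. Since $\Omega\times F$ is a metric space, bounded Lipschitz functions are dense in $L^1(\mu+\mu')$. There is therefore a Lipschitz function $\varphi\colon\Omega\times F\to[0,1]$ with $\mu(\varphi)<\rho/2$ and $\mu'(1-\varphi)<\rho/2$. Lemma \ref{hopf}, applied to $(\mu,\varphi)$ and to $(\mu',1-\varphi)$, gives sets $W$ and $W'$ with $\mu(W)>1/2$ and $\mu'(W')>1/2$.

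Disintegrate $\mu=\P_X(d\omega)\mu_\omega(ds)$. The set of $\omega$ such that $\mu_\omega$ charges the section of $W$ at $\omega$ has probability larger than $1/2$, and the same holds for $\mu'$ and $W'$. We can then choose $z=(\omega,s)\in W$ and $z'=(\omega,s')\in W'$ with the same $\omega$, for which the limit in {\bf B1} and the conclusion of Lemma \ref{weights} hold.

Write $\varphi_n=\varphi(\theta^n\omega,\lambda_n)$, $\varphi'_n=\varphi(\theta^n\omega,\lambda'_n)$ and $\Sigma_N=\sum_{n<N}\E_z[A_n]$. Lemma \ref{hopf} gives $\sum_{n<N}\E_z[A_n\varphi_n]\le\rho\Sigma_N$. Using also (\ref{balance}) twice, we get
$$\sum_{n<N}\E_z[A_n(1-\varphi'_n)]\le C\sum_{n<N}\E_{z'}[A'_n(1-\varphi'_n)]\le C\rho\sum_{n<N}\E_{z'}[A'_n]\le C^2\rho\Sigma_N.$$
Adding the two bounds yields
$$\sum_{n<N}\E_z\left[A_n(1+\varphi_n-\varphi'_n)\right]\le\Sigma_N/2.$$
By {\bf B1}, $\varphi_n-\varphi'_n\to0$ uniformly on $E^{\N}$. Since $\Sigma_N\to\infty$, the left-hand side is equivalent to $\Sigma_N$. This is a contradiction.

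\paragraph{Ergodicity and mixing.}
We realize the stationary solution on its canonical space, with shift $\tau$, and we set $\mathcal T=\bigcap_t\mathcal F_t$. Let $B$ be an invariant event with $\P(B)>0$. Approximating $B$ by cylinders and shifting them to the past shows that $B\in\mathcal T$ up to a null set. Conditioning on $B$ thus preserves (\ref{dyn}). It also preserves stationarity and, by (\ref{fact}), the law of $X$. Uniqueness gives $\P(\cdot\vert B)=\P$, hence $\P(B)=1$.

Next, let $\pi$ be a regular conditional law of $\lambda_0$ given $\mathcal T$. As $\tau^{-1}\mathcal T=\mathcal T$, the random measure $\pi_t=\pi\circ\tau^t$ is the conditional law of $\lambda_t$ given $\mathcal T$. The process $\widetilde X_t=(X_t,\pi_t)$ is stationary and ergodic, and it takes values in a Borel subset of a Polish space. We use it as a new environment, $f$ ignoring the second coordinate. The assumptions are unchanged.

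Since $\sigma(X)\subset\sigma(\widetilde X)\subset\mathcal T$, the process $(Y,\lambda)$ is a stationary solution in the environment $\widetilde X$. For this solution, the law of $\lambda_t$ given $\widetilde X$ is $\pi_t$. Another stationary solution is obtained by drawing, given $\widetilde X$, a path from the conditional law of $(Y,\lambda)$ given $X$. By uniqueness, $\pi_t$ is the law of $\lambda_t$ given $X$. The Markov property then shows that $\E[\zeta\vert\mathcal T]=\E[\zeta\vert X]$ for every bounded $\zeta$ depending on $X$ and finitely many $(Y_t,\lambda_t)$, and so for every bounded $\zeta$. Hence $\mathcal T=\sigma(X)$ up to null sets.

Finally, let $\xi$ and $\zeta$ be bounded, with $\xi$ measurable with respect to $\mathcal F_m$. By reverse martingale convergence,
$$\E[\xi\cdot\zeta\circ\tau^n]=\E\left[\xi\cdot\E[\zeta\vert\mathcal F_{m-n}]\circ\tau^n\right]=\E\left[\E[\xi\vert X]\cdot\E[\zeta\vert X]\circ\tau^n\right]+o(1).$$
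If $X$ is mixing, this tends to $\E\xi\,\E\zeta$. Such variables $\xi$ are dense in $L^2$, so the solution is mixing.

\paragraph{Existence.}
Condition (\ref{noescape}) holds if we start from a stationary solution. For the converse we use a Krylov--Bogolyubov argument. Let $\mu_N$ be the average of the laws of $(\theta^nX,\lambda_n)$ for $n<N$, and let $\overline F$ be the one-point compactification of the closed set $F$. All the $\mu_N$ have first marginal $\P_X$, so they form a tight family on $\Omega\times\overline F$. Along a subsequence realizing the upper limit in (\ref{noescape}), they converge weakly to a measure $\overline\mu$ with first marginal $\P_X$. Its restriction $\mu$ to $\Omega\times F$ is not zero, because $\Omega\times\{s\in F\colon|s|\le R\}$ is closed.

Bounded continuous functions are dense in $L^1(\P_X;C(\overline F))$ and the first marginal is fixed. Hence $\mu_N(\varphi)\to\mu(\varphi)$ along the subsequence for every bounded measurable $\varphi$ which is continuous in $s$ and vanishes for $s$ outside a compact subset of $F$.

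Let $\varphi\ge0$ be such a function. By {\bf B1}, $f$ is continuous in $s$. By {\bf B3} and (\ref{comp}), or by {\bf B3'}, $p$ is continuous in total variation. So $Q\varphi$ is continuous in $s$. If $\eta\colon F\to[0,1]$ is continuous with compact support, then
$$\mu(\eta\,Q\varphi)=\lim\mu_N(\eta\,Q\varphi)\le\lim\mu_N(Q\varphi)=\lim\mu_N(\varphi)=\mu(\varphi).$$
Letting $\eta\uparrow1$, we obtain $\mu Q\le\mu$, and so $\mu Q=\mu$ since the masses are equal. By (\ref{fact}), a multiple of $\mu$ belongs to $\mathcal I$.

Assume now {\bf D} and take $\lambda_0=s$. With $\gamma_t=\gamma(X_t)$ and $\delta_t=\delta(X_t)$, iterating the drift inequality gives $\E[V(\lambda_n)\vert X]\le U(\theta^nX)$, where
$$U(X)=V(s)\sup_{j\ge0}\gamma_{-1}\cdots\gamma_{-j}+\sum_{j\ge0}\gamma_{-1}\cdots\gamma_{-j}\,\delta_{-j-1}.$$
This variable is a.s. finite, because $\limsup_j(\gamma_{-1}\cdots\gamma_{-j})^{1/j}<1$ and $\limsup_j\delta_{-j}^{1/j}\le1$ a.s. Therefore $\sup_n\P(|\lambda_n|>R)\le\E[1\wedge R^{-\alpha}U(X)]<1$ for large $R$, and (\ref{noescape}) holds. $\square$

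\section{Proof of the optimality results}\label{S3}

\subsection{Optimality of the constant}

The first point of Theorem \ref{opt} is obtained from the classical house of cards chain. Let
$$F=\{0\}\cup\{\kappa^n\colon n\ge0\},\qquad f(s,0)=\kappa s,\qquad f(s,1)=1,$$
and set $p(1\vert0)=0$ and $p(1\vert s)=\phi((1-\kappa)s)$ for $s>0$. Then {\bf B1} holds with $\ell_n=\kappa^n$, and {\bf B2} holds because $p(0\vert s)>0$. If $s>s'$ are in $F$, then $s-s'\ge(1-\kappa)s$, so $0\le p(1\vert s)-p(1\vert s')\le\phi(s-s')$. Thus $\phi_{TV}\le\phi$.

The measure $\delta_0$ is invariant. Set $u_n=\prod_{j<n}(1-p(1\vert\kappa^j))$ and choose $i$ with $\kappa^i\le1-\kappa$. Since $p(1\vert\kappa^j)\ge\phi(\kappa^{i+j})$, condition (\ref{series}) gives $\sum_nu_n<\infty$. We have $u_{n+1}=u_np(0\vert\kappa^n)$ and $\sum_nu_np(1\vert\kappa^n)=u_0$. Hence $\sum_nu_n\delta_{\kappa^n}$ is a second finite invariant measure. $\square$

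\subsection{A positive $g$-function at the critical order}

As in \citep{BK} and \citep{BHS}, a sign is transmitted from large to small scales. Those constructions transmit it through majority votes. Here each scale carries a real number, which is pushed by a bounded amount towards the number carried by the next scale.

Let $m_k=25^{k+4}$ and $\cl(x)=\max(-8,\min(x,8))$. For $y\in\{-1,1\}^{\Z}$, set $c_k(t)=1$ if $k$ is odd and $c_k(t)=y_{t-1}$ if $k$ is even. Set $S_0=v_0=0$ and, for $k\ge1$,
\begin{align}
S_k(t)&=\frac1{m_k}\sum_{u=t-m_k}^{t-1}S_{k-1}(u-m_k)+\frac1{\sqrt{m_k}}\sum_{u=t-m_k}^{t-1}c_k(u)\Big(y_u-\sum_{j=1}^{k-2}c_j(u)v_j(u)\Big),\label{defS}\\
v_k(t)&=\frac1{\sqrt{m_k}}\cl\big(S_{k+1}(t-m_k)-S_{k-1}(t-m_k)\big).\label{defv}
\end{align}
These quantities are defined in the order $S_1,S_2,v_1,S_3,v_2,\ldots$, so there is no circularity. The second term of (\ref{defS}) is a noisy reading of the signal $v_k$, and the factors $c_k$ separate it from the larger signal $v_{k-1}$.

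By induction,
\begin{equation}\label{window}
S_k(t)\mbox{ depends only on }y_{t-3m_k},\ldots,y_{t-1},\qquad v_k(t)\mbox{ only on }y_{t-76m_k},\ldots,y_{t-m_k-1}.
\end{equation}
Indeed, $2m_k+3m_{k-1}\le3m_k$, $m_k+76m_{k-2}\le3m_k$ and $m_k+3m_{k+1}=76m_k$. We define
$$b(t)=\sum_{k\ge1}c_k(t)v_k(t),\qquad g(a\vert y_{t-1},y_{t-2},\ldots)=\frac{1+a\,b(t)}2,\quad a=\pm1.$$
The series converges uniformly, and $|b|\le\overline b:=\sum_{k\ge1}8m_k^{-1/2}=0.0032$.

\begin{lem}\label{varlem}
For every $n\ge1$, $\var_n\log g\le175/\sqrt n$.
\end{lem}

\paragraph{Proof of Lemma \ref{varlem}}
If two pasts share their $n$ most recent symbols, the terms $c_kv_k$ with $76m_k\le n$ coincide by (\ref{window}). The two values of $b$ then differ by at most
$$16\sum_{k\colon 76m_k>n}m_k^{-1/2}\le20\sqrt{76/n}.$$
The result follows from $20\sqrt{76}/(1-\overline b)<175$. $\square$

\begin{prop}\label{two}
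For each $\sigma\in\{-1,1\}$, there is a $g$-measure under which $\sigma\,\E Y_0\ge4/\sqrt{m_1}$.
\end{prop}

\paragraph{Proof of Proposition \ref{two}}
Fix $N\ge1$. Keep $v_1,\ldots,v_{N-1}$, replace $v_N$ by the constant $8\sigma/\sqrt{m_N}$ and replace $v_k$ by $0$ for $k>N$. This does not change $S_1,\ldots,S_N$. Let $b_N=\sum_kc_kv_k$ be the resulting bias. It satisfies $|b_N|\le\overline b$ and depends on finitely many symbols. There is thus a stationary finite-order Markov chain $(Y_t)$ on $\{-1,1\}$ such that $\E[Y_t\vert\mathcal H_{t-1}]=b_N(t)$, where $\mathcal H_t=\sigma(Y_u\colon u\le t)$. We evaluate all the functions above along this chain, and we set $e_t=Y_t-b_N(t)$.

Let $1\le k\le N$. Since $c_k(u)c_{k-1}(u)=Y_{u-1}=e_{u-1}+b_N(u-1)$, we have
\begin{align*}
c_k(u)\Big(Y_u-\sum_{j=1}^{k-2}c_j(u)v_j(u)\Big)={}&v_k(u)+c_k(u)e_u+v_{k-1}(u)e_{u-1}\\
&+v_{k-1}(u)b_N(u-1)+c_k(u)\sum_{j>k}c_j(u)v_j(u).
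\end{align*}
Inserting this in (\ref{defS}) gives
\begin{equation}\label{dec}
S_k(t)=\frac1{m_k}\sum_{u=t-m_k}^{t-1}U_u+\Delta+\Gamma,
\end{equation}
where
$$U_u=S_{k-1}(u-m_k)+\sqrt{m_k}\,v_k(u),\qquad\Delta=\frac1{\sqrt{m_k}}\sum_{u=t-m_k}^{t-1}\big(c_k(u)e_u+v_{k-1}(u)e_{u-1}\big),$$
and the remainder satisfies
$$|\Gamma|\le\sqrt{m_k}\Big(8\overline b\,m_{k-1}^{-1/2}+8\sum_{j>k}m_j^{-1/2}\Big)=40\overline b+2\le2.2.$$

We first bound the noise $\Delta$. It can be written as $m_k^{-1/2}\sum_{u=t-m_k-1}^{t-1}a_ue_u$, where $|a_u|\le1+\overline b$ and, by (\ref{window}), $a_u$ is $\mathcal H_{u-1}$-measurable. Given $\mathcal H_{u-1}$, the variable $e_u$ is centered and lies in an interval of length $2$. Hoeffding's lemma gives $\E[e^{xe_u}\vert\mathcal H_{u-1}]\le e^{x^2/2}$ for all $x$, and so
\begin{equation}\label{noise}
\E\left[e^{-\sigma\Delta}\,\middle\vert\,\mathcal H_{t-m_k-2}\right]\le\exp\left(\frac{(1+\overline b)^2(m_k+1)}{2m_k}\right)\le e^{0.8}.
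\end{equation}

We now bound the terms $U_u$. By (\ref{window}), all those in (\ref{dec}) are $\mathcal H_{t-m_k-2}$-measurable. The function $\cl$ is odd, and $x+\cl(x'-x)\ge\min(x+8,x')$ for all real $x,x'$. For $k<N$, (\ref{defv}) therefore gives
\begin{equation}\label{key}
e^{-\sigma U_u}\le e^{-8}e^{-\sigma S_{k-1}(u-m_k)}+e^{-\sigma S_{k+1}(u-m_k)}.
\end{equation}
For $k=N$, the same bound holds without the last term.

Set $z_k=e^{4k}\,\E e^{-\sigma S_k(0)}$ for $0\le k\le N$, and $z_{N+1}=0$. These numbers are finite and $z_0=1$. We take the exponential of $-\sigma$ times (\ref{dec}), condition on $\mathcal H_{t-m_k-2}$ and use (\ref{noise}). Convexity of the exponential, (\ref{key}) and stationarity then give
$$z_k\le e^{4k}e^{3}\left(e^{-8}e^{-4(k-1)}z_{k-1}+e^{-4(k+1)}z_{k+1}\right)=e^{-1}(z_{k-1}+z_{k+1}),\qquad1\le k\le N.$$
Since $2/e<1$, the maximum of the $z_k$ can only be attained at $k=0$. Hence $z_1\le1$, and Jensen's inequality gives $\sigma\,\E S_1(0)\ge4$. As $S_1(0)=m_1^{-1/2}\sum_{u=-m_1}^{-1}Y_u$, this means that $\sigma\,\E Y_0\ge4/\sqrt{m_1}$.

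Finally, let $N\to\infty$ along a subsequence for which the laws of the chains converge weakly on $\{-1,1\}^{\Z}$. The limit is stationary and satisfies the same inequality. Since $b_N\to b$ uniformly and $b$ is continuous, it also satisfies $\E[(Y_0-b(0))h(Y_{-1},Y_{-2},\ldots)]=0$ for every continuous $h$. It is therefore a $g$-measure. $\square$

\subsection{Proof of Theorem \ref{opt} and of Corollary \ref{gm}}

It remains to prove the second point of Theorem \ref{opt}. We code pasts by points of a Cantor set, as in \citep{St}. Let $F$ be the set of the sums $s=2\sum_{j\ge1}3^{-j}y_{-j}$ with $y_{-j}=\pm1$, and set $G(s)=g(1\vert y)$. If two pasts share exactly $n$ most recent symbols, then $|s-s'|\ge2\cdot3^{-n-1}$, so $\log(3/|s-s'|)\le(n+2)\log3$. The bound on $|G(s)-G(s')|$ then follows from Lemma \ref{varlem}. The bound on $\phi_C$ follows from $d_C\le H^2\le2|G(s)-G(s')|^2$. Each of the two $g$-measures of Proposition \ref{two} gives a stationary solution, with $\lambda_t=2\sum_{j\ge1}3^{-j}Y_{t-j}$. $\square$
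\bigskip

The second assertion of Corollary \ref{gm} is given by Lemma \ref{varlem} and Proposition \ref{two}. For the first one, let $E=\{0,\ldots,N-1\}$ and $\kappa=1/(2N)$. We code a past $y$ by $s=\sum_{j\ge1}\kappa^{j-1}y_{-j}$ and we set $f(s,a)=a+\kappa s$ and $p(a\vert s)=g(a\vert y)$. The set $F$ of codes is compact, and the stationary solutions correspond to the $g$-measures. Assumption {\bf B1} holds with $\chi=\log(1/\kappa)$, and {\bf B2} holds because $g>0$.

Two pasts sharing exactly $n$ most recent symbols have codes at distance at least $\kappa^n/2$. Hence codes at distance at most $r$ come from pasts which share $(1+o(1))\log(1/r)/\chi$ symbols as $r\to0$. If $|\log(q'/q)|\le v$, Taylor's formula gives, with $R=q'/q$,
$$R^\vartheta\ge1+\vartheta(R-1)-\frac{\vartheta(1-\vartheta)}2e^{2v}(R-1)^2.$$
Integrating against $q$ yields $d_C\le e^{2v}(e^v-1)^2/8=(1+o(1))v^2/8$ as $v\to0$. Consequently,
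$$\limsup_{r\to0}\phi_C(r)\log(1/r)\le\frac\chi8\Big(\limsup_n\sqrt n\var_n\log g\Big)^2<\chi.$$
Thus {\bf B3} holds, and Theorem \ref{main} applies. $\square$

\section{Examples}\label{S4}

We revisit the main families of models considered in \citep{DNT}.

\subsection{Categorical time series}

Let $E=\{0,1\}$, $F=\R$ and $p(1\vert s)=G(s)$ for a link function $G\colon\R\to(0,1)$. We denote by $w$ the modulus of continuity of $\arcsin\sqrt G$.

\begin{prop}\label{binary}
Suppose that $f(\cdot,y,x)$ is $\kappa(x)$-Lipschitz, with $\E\log^+\kappa(X_0)<\infty$ and $\chi=-\E\log\kappa(X_0)>0$, and that $\E\log^+|f(0,y,X_0)|<\infty$ for $y=0,1$. If $\limsup_{r\to0}w(r)^2\log(1/r)<\chi$, there is a unique stationary solution, and it is ergodic.
\end{prop}

\paragraph{Note.} Every H\"older continuous link qualifies, whatever its tails. The second point of Theorem \ref{opt} shows that the order $w(r)\asymp(\log(1/r))^{-1/2}$ is the critical one for binary models.

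\paragraph{Proof of Proposition \ref{binary}}
Assumptions {\bf B1} and {\bf B2} are immediate. The distance $H$ is the length of the chord joining the points of the unit circle with angles $\arcsin\sqrt{G(s)}$ and $\arcsin\sqrt{G(s')}$. Hence $\phi_C\le w^2$ and {\bf B3} holds. Condition {\bf D} holds with $V(s)=|s|$, $\gamma=\kappa$ and $\delta(x)=\max_y|f(0,y,x)|$. $\square$

\subsection{Count time series}

Let $E=\N$, $F=\R_+$ and let $p(\cdot\vert s)$ be the Poisson distribution with mean $s$.

\begin{prop}\label{poisson}
Under {\bf B1} alone, there is at most one stationary solution, and it is ergodic. A solution exists for
$$f(s,y,x)=as+\left((1-a)y-c(x)\right)^+$$
if $0\le a<1$, $\E|c(X_0)|<\infty$ and $\E c(X_0)>0$.
\end{prop}

\paragraph{Note.} The first assertion puts no restriction on the growth of $f$ in $y$. The second concerns a unit root model: for each $x$, the conditional mean of $\lambda_{t+1}$ given $\lambda_t=s$ is $s+O(1)$, so the mean is not contracted geometrically.

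\paragraph{Proof of Proposition \ref{poisson}}
The usual coupling of Poisson variables gives $d_{TV}\le1-e^{-|s-s'|}$, hence {\bf B2} and {\bf B3}. For the second assertion, {\bf B1} holds with $\ell_n=a^n$. Write $c_n=c(X_n)$ and $\overline c=\E c_0$, and start from $\lambda_0=0$. We have
$$\E[\lambda_{n+1}\vert\mathcal F_n]=\lambda_n-c_n+r(\lambda_n,c_n),\qquad r(s,c)=\int\left(c-(1-a)y\right)^+p(dy\vert s).$$
The function $r(\cdot,c)$ is non-increasing, is at most $c^+$ and tends to $0$ at infinity. Choose $R$ and $K>0$ such that $\E r(R,c_0)\le\overline c/4$ and $\E(c_0-K)^+\le\overline c/4$. Since $r(\lambda_n,c_n)\le r(R,c_n)+(c_n-K)^++K\1_{\lambda_n\le R}$, we get
$$0\le\E\lambda_N\le-N\overline c/2+K\sum_{n<N}\P(\lambda_n\le R).$$
This proves (\ref{noescape}). $\square$

\subsection{GARCH type and conditionally homoscedastic processes}

Let $\varepsilon$ be a random variable whose density $h$ has a finite total variation $v_h$. In the GARCH case, $F=[c_-,\infty)$ with $c_->0$ and $p(\cdot\vert s)$ is the law of $\sqrt s\,\varepsilon$. In the homoscedastic case, $F=\R$ and $p(\cdot\vert s)$ is the law of $s+\varepsilon$.

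\begin{prop}\label{garch}
Assume {\bf B1}. In the GARCH case, suppose that $\E\varepsilon^2<\infty$ and that $h>0$ on an interval $(0,\eta)$. In the homoscedastic case, suppose that $h>0$ on a half-line. Then the conclusions of Theorem \ref{main} hold.
\end{prop}

\paragraph{Note.} In \citep{DNT}, the density is unimodal in both cases. In the homoscedastic case it is also symmetric, with a lower bound on its tails. These restrictions were weakened in \citep{Tr} for threshold autoregressions, in which $f$ does not depend on $s$.

\paragraph{Proof of Proposition \ref{garch}}
The positivity assumptions give {\bf B2}. In the homoscedastic case, $d_{TV}\le v_h|s-s'|$. In the GARCH case, let $s>s'$ and $w=\sqrt{s/s'}$, so that $w-1\le(s-s')/(2c_-)$. We split the integral below at $|y|=R$, and use Fubini's theorem on $\{|y|\le R\}$ and Markov's inequality outside. This gives
$$2d_{TV}=\int|wh(wy)-h(y)|\,dy\le(w-1)(1+Rv_h)+2R^{-2}\E\varepsilon^2.$$
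The choice $R=(w-1)^{-1/3}$ yields $\phi_{TV}(r)=O(r^{2/3})$. In both cases {\bf B3} follows from (\ref{comp}). $\square$

\begin{thebibliography}{99}

\bibitem[Berbee(1987)]{Ber}
H.~Berbee. Chains with infinite connections: uniqueness and Markov representation. \emph{Probab. Theory Related Fields}, 76:243--253, 1987.

\bibitem[Berger, Conache, Johansson and \"Oberg(2025)]{BCJO}
N.~Berger, D.~Conache, A.~Johansson and A.~\"Oberg. Uniqueness and mixing properties of Doeblin measures. \emph{Probab. Theory Related Fields}, 193:1161--1181, 2025. arXiv:2303.13891.

\bibitem[Berger, Hoffman and Sidoravicius(2018)]{BHS}
N.~Berger, C.~Hoffman and V.~Sidoravicius. Non-uniqueness for specifications in $\ell^{2+\epsilon}$. \emph{Ergodic Theory Dynam. Systems}, 38:1342--1352, 2018.

\bibitem[Bramson and Kalikow(1993)]{BK}
M.~Bramson and S.~Kalikow. Nonuniqueness in $g$-functions. \emph{Israel J. Math.}, 84:153--160, 1993.

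\bibitem[Chernoff(1952)]{Ch}
H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Ann. Math. Statist.}, 23:493--507, 1952.

\bibitem[Douc, Doukhan and Moulines(2013)]{DDM}
R.~Douc, P.~Doukhan and E.~Moulines. Ergodicity of observation-driven time series models and consistency of the maximum likelihood estimator. \emph{Stochastic Process. Appl.}, 123:2620--2647, 2013.

\bibitem[Doukhan and Neumann(2019)]{DN}
P.~Doukhan and M.~H. Neumann. Absolute regularity of semi-contractive GARCH-type processes. \emph{J. Appl. Probab.}, 56:91--115, 2019.

\bibitem[Doukhan, Neumann and Truquet(2020)]{DNT}
P.~Doukhan, M.~H. Neumann and L.~Truquet. Stationarity and ergodic properties for some observation-driven models in random environments. arXiv:2007.07623, 2020.

\bibitem[Johansson and \"Oberg(2003)]{JO}
A.~Johansson and A.~\"Oberg. Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.}, 10:587--601, 2003.

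\bibitem[Johansson, \"Oberg and Pollicott(2012)]{JOP}
A.~Johansson, A.~\"Oberg and M.~Pollicott. Unique Bernoulli $g$-measures. \emph{J. Eur. Math. Soc.}, 14:1599--1615, 2012.

\bibitem[Krengel(1985)]{Kr}
U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem[Lovas and Truquet(2025)]{LT}
A.~Lovas and L.~Truquet. Mixing properties of some Markov chains models in random environments. arXiv:2509.16118, 2025.

\bibitem[Oliveira and Souza(2026)]{OS}
E.~R. Oliveira and R.~R. Souza. Elton's ergodic theorem for iterated function systems with place-dependent measures. arXiv:2612.15278, 2026.

\bibitem[Stenflo(2001)]{St}
\"O.~Stenflo. A note on a theorem of Karlin. \emph{Statist. Probab. Lett.}, 54:183--187, 2001.

\bibitem[Truquet(2021)]{Tr}
L.~Truquet. Ergodic properties of some Markov chains models in random environments. arXiv:2108.06211, 2021.

\end{thebibliography}

\end{document}
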